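\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}{{\mathrm{gen}}}
\newcommand{\hto}{\hookrightarrow}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dl}[2]{{}^{#1}\cD^{\le #2}}
\newcommand{\dg}[2]{{}^{#1}\cD^{\ge #2}}

\DeclareMathOperator{\alt}{alt}
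\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\scod}{scod}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Conditions for staggered $t$-structures]{Necessary and sufficient conditions for staggered $\boldsymbol{t}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an affine group scheme acting on a scheme $X$. We determine exactly which perversity functions give a staggered $t$-structure on the derived category of $G$-equivariant coherent sheaves, and exactly when its heart has finite length. Nothing is assumed about the $s$-structure or the number of orbits. For varieties, the answer is that Deligne's inequalities for perverse coherent sheaves are required only along the fixed loci of certain cocharacters. We deduce this from a classification of all bounded $t$-structures defined by support and cosupport conditions. We also show that for a simple group acting on its Springer resolution, no such $t$-structure has a finite-length heart.
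\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be an affine group scheme acting on a scheme $X$. The \emph{staggered $t$-structures} of Achar~\cite{a} are $t$-structures on the bounded derived category of equivariant coherent sheaves on $X$. They depend on two choices. One is an \emph{$s$-structure}, which attaches an integer, the \emph{step}, to each irreducible equivariant vector bundle on each orbit. The other is an integer-valued function $p$ on the set of generic points of invariant subschemes. Roughly, a bundle $L$ at the point $x$ is to be placed in degree $p(x) - \step L$. When all steps are $0$, one obtains the perverse coherent $t$-structures of Deligne and Bezrukavnikov~\cite{bez:pc,ab}. The construction is known to produce a $t$-structure in two situations:
\begin{itemize}
\item The inequalities
\begin{equation}\label{eqn:ineq}
0 \le p(x) - p(y) \le \scod x - \scod y
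\end{equation}
hold whenever $x$ lies in the closure of $y$~\cite[Theorem~7.4]{a}. Here $\scod$ is the \emph{staggered codimension}. If the inequalities are strict and there are finitely many orbits, the heart has finite length~\cite[Theorem~9.9]{a}.
\item There are finitely many orbits, and the $s$-structure is \emph{recessed}, meaning that the conormal bundles of the orbits have strictly negative steps. Achar and Treumann showed that every $p$ then gives a $t$-structure with finite-length heart~\cite[Section~8]{at:bs}.
\end{itemize}

Neither condition is necessary, and many schemes have no recessed $s$-structure. For trivial $G$, it is known that Deligne's inequalities are necessary, as part of the classification of tensor $t$-structures on rings, schemes and algebraic spaces~\cite{ajs,sah,lan}. That classification does not extend to the present setting, since staggered $t$-structures are not in general preserved by tensoring with vector bundles.

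The idea of this paper is that~\eqref{eqn:ineq} matters only for certain pairs of points. Suppose that the closure of $y$ carries a nonzero ideal sheaf whose fiber at $x$ has negative steps. Multiplying a sheaf by a power of this ideal lowers its steps at $x$ as far as we like and changes nothing at $y$, so there is no reason for $p(x)$ and $p(y)$ to be related. If there is no such ideal, we call the pair $(y,x)$ \emph{level}.

We show that for an arbitrary $s$-structure, \emph{a function $p$ gives a $t$-structure if and only if~\eqref{eqn:ineq} holds for all level pairs} (Theorem~\ref{thm:stag}). The heart is artinian if and only if the left-hand inequality is strict for all level pairs, and noetherian if and only if the right-hand one is. Finiteness of the number of orbits is a consequence of finite length, so it need not be assumed. A recessed $s$-structure has no level pairs, so both results above are special cases. For varieties over an algebraically closed field, the steps on an orbit are the weights of a cocharacter, and level pairs are detected by its fixed locus. Moreover, on level pairs, \eqref{eqn:ineq} turns out to be Deligne's original condition
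\[
0 \le p(x) - p(y) \le \dim \bar y - \dim \bar x,
\]
so staggered codimensions disappear from the criterion (Theorems~\ref{thm:field} and~\ref{thm:finite}).

These results follow from a more general one, in which the degree $P(L)$ assigned to an irreducible bundle $L$ is an arbitrary function of $L$. We determine which functions $P$ give $t$-structures (Theorem~\ref{thm:main}). We show that every bounded $t$-structure defined by support and cosupport conditions arises in this way (Theorem~\ref{thm:class}). So does every bounded $t$-structure with a finite-length heart whose simple objects are parametrized by irreducible bundles in the manner of intersection cohomology complexes (Theorem~\ref{thm:rigid}). We do not attempt to classify other $t$-structures.

The introduction to~\cite{a} names the Springer resolution as a motivating example, and suggests comparing staggered sheaves with the exotic $t$-structure of~\cite{bez:ct}. We prove that for a simple group $G$, no $t$-structure of the kind just described on the $G$-equivariant derived category of the Springer resolution has a finite-length heart. In particular, the exotic $t$-structure is not staggered.

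Several of our tools are borrowed. The set on which $P$ is defined is Kanda's atom spectrum~\cite{kan}. The construction of truncation triangles by noetherian induction and duality is Deligne's~\cite{bez:pc}. Lowering steps by powers of an ideal is the device used by Achar and Sage to glue $s$-structures~\cite[Theorem~1.1]{as}. Cocharacters were used to describe $s$-structures in~\cite{t}; see also~\cite[Section~7]{at:pd}.

\medskip

Section~\ref{sect:prelim} fixes notation and collects facts about localization at a point. In Section~\ref{sect:perv} we introduce the conditions on $P$, and in Sections~\ref{sect:orth} and~\ref{sect:dt} we prove that they are necessary and sufficient. Section~\ref{sect:simple} treats simple objects and chain conditions. In Section~\ref{sect:stag} we specialize to staggered $t$-structures, and in Section~\ref{sect:field} we translate the result into the language of cocharacters. Section~\ref{sect:examples} contains examples.

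\section{Preliminaries}
\label{sect:prelim}

\subsection{Notation and assumptions}

We work in the setting of~\cite[Section~2]{a}. Thus $X$ is of finite type over a noetherian base with a dualizing complex, and $G$ is a flat, affine, Gorenstein group scheme of finite type over that base. There are enough locally free sheaves on $X$, both equivariantly and nonequivariantly. Unless we say otherwise, sheaves are coherent and equivariant, and ideals, subschemes, and open and closed sets are $G$-invariant. We write $\cC$ for the category of sheaves and $\cD$ for its bounded derived category. The symbols $H^k$, $\tau^{\le k}$, $\tau^{\ge k}$ refer to the standard $t$-structure, and $*$ is the associative operation of~\cite[\S 1.3.9]{bbd}.

Fix an equivariant dualizing complex $\omega_X$, and let $\D$ be the associated duality of $\cD$. Locally closed subschemes are given the induced dualizing complexes. Then $\D$ commutes with forgetting the equivariance, with restriction to open subschemes, and with push-forward from closed ones; see~\cite[Section~2]{bez:pc} and~\cite[Section~2.2]{a}.

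Let $X^\gen$ be the topological space of the stack $[X/G]$. It has one element $x$ for each irreducible closed subset $\bar x \subset X$, irreducibility being meant in the $G$-invariant sense. Until Section~\ref{sect:field}, a \emph{point} is an element of $X^\gen$, and supports are subsets of $X^\gen$. Let $\cI_x$ be the largest ideal with zero set $\bar x$, and put $\cO_{\bar x} = \cO_X/\cI_x$. Thus the zero set of any nonzero ideal of $\cO_{\bar x}$ is a proper subset of $\bar x$.

\subsection{Atoms}

An object \emph{vanishes at $x$} if $x$ is not in its support. Let $\cC_x$ be the quotient of $\cC$ by the Serre subcategory of sheaves vanishing at $x$, and let $\cD_x$ be its bounded derived category. By~\cite[Theorem~3.2]{miy}, $\cD_x$ is the Verdier quotient of $\cD$ by the objects vanishing at $x$. Morphisms in $\cD_x$ can also be computed as a direct limit over the open subschemes containing $x$. The image of $K \in \cD$ in $\cD_x$ is denoted $K_x$. A subsheaf $\cF' \subset \cF$ is \emph{full at $x$} if $\cF'_x = \cF_x$.

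Let $\xi$ be a generic point of the scheme $\bar x$ in the ordinary sense. The stalk at $\xi$ is an exact, faithful functor on $\cC_x$. Hence $\cF_x$ has finite length if $x$ is a generic point of $\supp\cF$. By Nakayama's lemma, every simple object of $\cC_x$ is killed by $\cI_x$.

Let $\Lambda_x$ be the set of isomorphism classes of simple objects of $\cC_x$, and let $\Lambda = \coprod_x \Lambda_x$. Following~\cite{kan}, we call the elements of $\Lambda$ \emph{atoms}. If $\bar x$ is the closure of an orbit, $\Lambda_x$ is the set of irreducible vector bundles on that orbit. The image of $\cO_{\bar x}$ in $\cC_x$ is an atom, denoted $\one_x$. The \emph{atoms of a sheaf $\cF$ at $x$} are the simple subquotients of $\cF_x$. In a short exact sequence, the set of atoms of the middle term is the union of those of the outer terms.

A \emph{model} of $L \in \Lambda_y$ is a sheaf $\cF$ with support $\bar y$ such that $\cF_y \simeq L$. In that case, $\cF/\cI_y\cF$ is also a model, and so is every subsheaf that is full at $y$. If $L$ is an atom of a sheaf, then some subquotient of that sheaf is a model of $L$.

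Let $\cod x$ be the degree in which the local cohomology of $\omega_X$ at $\xi$ is concentrated. By local duality, $A \mapsto A^\dagger = (\D A)[\cod x]$ is an exact duality of the category of finite-length objects of $\cC_x$. If $K_x$ has finite-length cohomology, then
\begin{equation}\label{eqn:dual}
H^k(\D K_x) \simeq H^{\cod x - k}(K_x)^\dagger.
\end{equation}

\subsection{Extension from a point}

\begin{lem}\label{lem:ar}
Let $\cB$ be a subsheaf of $\cF$.
\begin{enumerate}
\item There is a subsheaf $\cF' \subset \cF$ with $\cF' \cap \cB = 0$ and $\supp \cF/\cF' \subset \supp\cB$.
\item If $\cB_x$ has finite length, it injects into $(\cF/\cI_x^n\cF)_x$ for large $n$.
\end{enumerate}
In particular, the atoms of $\cF$ at $x$ are the composition factors of the objects $(\cF/\cI_x^n\cF)_x$.
\end{lem}
\begin{proof}
For any ideal $\cI$, the Artin--Rees lemma gives a $c$ with $\cI^n\cF \cap \cB \subset \cI^{n-c}\cB$ for all $n \ge c$. Take $\cI$ to be the annihilator of $\cB$ in~(1), and $\cI_x$ in~(2). For the last assertion, apply~(2) to the quotients of $\cF$.
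\end{proof}

The next lemma is a form of Deligne's formula~\cite[Appendix]{har}.

\begin{lem}\label{lem:del}
For $\cF \in \cC$ and $K \in \cD$, the natural map
\[
\varinjlim_{\cF'} \Hom(\cF',K) \to \Hom(\cF_x,K_x)
\]
is bijective, where $\cF'$ runs over the subsheaves of $\cF$ that are full at $x$.
\end{lem}
\begin{proof}
Write $h(K)$ for the left-hand side. The limit is filtered, so $h$ is a cohomological functor. We claim that $h(\cB[r]) = 0$ for every sheaf $\cB$ vanishing at $x$. This is trivial for $r < 0$. For $r = 0$, it holds because the kernel of a map $\cF' \to \cB$ is full at $x$. If $r > 0$, any class in $\Ext^r(\cF',\cB)$ is killed by some embedding $\cB \hto \cE$. By Lemma~\ref{lem:ar}(1), we may replace $\cE$ by a quotient that vanishes at $x$. The class then comes from $\Ext^{r-1}(\cF',\cE/\cB)$, and the claim follows by induction.

Thus $h$ inverts every morphism $u: K \to K'$ whose cone vanishes at $x$. Every morphism $\cF_x \to K_x$ has the form $u^{-1}g$ with $g : \cF \to K'$, which gives surjectivity. A morphism $\cF' \to K$ becomes zero in $\cD_x$ only if it is killed by some such $u$, which gives injectivity.
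\end{proof}

For a Serre subcategory $\cS \subset \cC$, let $\Lambda(\cS)$ be the set of atoms of its objects. Equivalently, it is the set of atoms having a model in $\cS$. Part~(2) below is a case of Kanda's theorem~\cite{kan}.

\begin{lem}\label{lem:serre}
Let $\cS \subset \cC$ be a Serre subcategory, and let $\cF \in \cC$.
\begin{enumerate}
\item If $\cF_y$ has finite length and its composition factors lie in $\Lambda(\cS)$, then $\cF$ has a subsheaf in $\cS$ that is full at $y$.
\item If all atoms of $\cF$ lie in $\Lambda(\cS)$, then $\cF \in \cS$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on the length of $\cF_y$, the case $\cF_y = 0$ being trivial. If $\cF_y$ is simple, choose a model $\cE \in \cS$ of it. By Lemma~\ref{lem:del}, some subsheaf of $\cE$ has a map to $\cF$ that is an isomorphism at $y$, and we take the image.

Otherwise, choose $\cF_1 \subset \cF$ such that neither $\cF_1$ nor $\cF/\cF_1$ vanishes at $y$. By induction, there are subsheaves $\cE_1 \subset \cF_1$ and $\cE_2 \subset \cF/\cF_1$ in $\cS$ that are full at $y$. Replace $\cF$ by the preimage of $\cE_2$. Since $\cF_1/\cE_1$ vanishes at $y$, Lemma~\ref{lem:ar}(1) gives a subsheaf $\cF'/\cE_1 \subset \cF/\cE_1$ that is full at $y$ and meets $\cF_1/\cE_1$ trivially. Then $\cF'/\cE_1$ embeds in $\cE_2$, so $\cF' \in \cS$.

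(2) Let $\cF'$ be the largest subsheaf of $\cF$ in $\cS$. If $\cF/\cF' \ne 0$, then part~(1), applied at a generic point of its support, contradicts the maximality of $\cF'$.
\end{proof}

\subsection{Generic behavior}

The following two lemmas allow us to handle infinitely many orbits.

\begin{lem}\label{lem:inv}
For each point $y$, there is a nonempty open subscheme $V \subset \bar y$ such that every proper closed subset of $V$ lies in the zero set of an invariant function on $V$ that is invertible at $y$. Every nonempty open subscheme of $V$ has the same property.
\end{lem}
\begin{proof}
The stack $[\bar y/G]$ is reduced and noetherian. By~\cite[Tag 06RC]{stacks}, it has a nonempty open substack $[V/G]$ that is a gerbe over an algebraic space. After shrinking $V$, we may assume that this space is an affine scheme $\Spec R$. The map $[V/G] \to \Spec R$ is a homeomorphism, so the required functions can be found in $R$. For the last assertion, take closures in $V$.
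\end{proof}

\begin{lem}\label{lem:generic}
Let $\cF$ be a sheaf and $y$ a point. There is a nonempty open set $V \subset \bar y$ with the following property. If $M$ is an atom of $\cF$ at a point of $V$, then there is an atom $L$ of $\cF$ at $y$ such that $M$ is an atom of every model of $L$.
\end{lem}
\begin{proof}
Let $\cE_n = \cI_y^n\cF/\cI_y^{n+1}\cF$, and let $\cT_n \subset \cE_n$ be the largest subsheaf vanishing at $y$. Then $\bigoplus \cT_n$ is a submodule of the noetherian $\bigoplus \cI_y^n/\cI_y^{n+1}$-module $\bigoplus \cE_n$, so it is generated by finitely many $\cT_n$. We may therefore choose $V$ as in Lemma~\ref{lem:inv} so that $\cT_n|_V = 0$ for all $n$.

Let $M$ be an atom of $\cF$ at $x \in V$. Since $\cI_y \subset \cI_x$, Lemma~\ref{lem:ar} shows that $M$ is an atom of some $\cE = \cE_n$. Suppose that each composition factor of $\cE_y$ has a model of which $M$ is not an atom. By Lemma~\ref{lem:serre}(1), there is a subsheaf $\cE' \subset \cE$, full at $y$, of which $M$ is not an atom. The sheaf $(\cE/\cE')|_V$ is killed by an invariant function $f$ that is invertible at $y$. The kernel of $f : \cE|_V \to \cE'|_V$ vanishes at $y$, so it is zero. Hence $M$ is an atom of $\cE'$, a contradiction.
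\end{proof}

\section{Atomic Perversities}
\label{sect:perv}

Let $P : \Lambda \to \Z$ be a function. Its \emph{dual} is defined by
\[
\bar P(L) = \cod x - P(L^\dagger) \qquad\text{for $L \in \Lambda_x$.}
\]
For an object $\cF$ of $\cC$ or of $\cC_x$, let $P_x(\cF) \in \Z \cup \{\pm\infty\}$ be the infimum of $P$ over the atoms of $\cF$ at $x$.

\begin{defn}\label{defn:perv}
The function $P$ is
\begin{enumerate}
\item \emph{ordered} if for every $x$ and all $L, M \in \Lambda_x$ with $P(L) > P(M)$, we have $\Ext^1_{\cC_x}(L,M) = 0$;
\item \emph{monotone} if for every $y$, every $L \in \Lambda_y$, and every $x \in \bar y \ssm \{y\}$, some model $\cF$ of $L$ satisfies $P_x(\cF) \ge P(L)$;
\item \emph{comonotone} if $\bar P$ is monotone.
\end{enumerate}
If all three conditions hold, $P$ is an \emph{atomic perversity}. We say that $P$ is \emph{strict at $L \in \Lambda_y$} if for every $x \in \bar y \ssm \{y\}$, some model $\cF$ of $L$ satisfies $P_x(\cF) > P(L)$. It is \emph{strictly monotone} if it is strict at every atom, and \emph{strictly comonotone} if $\bar P$ is strictly monotone.
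\end{defn}

The dual of $\bar P$ is $P$, and $P$ is ordered if and only if $\bar P$ is. Thus the dual of an atomic perversity is an atomic perversity. In the definition, the model is allowed to depend on $x$. We first remove this dependence.

\begin{prop}\label{prop:uniform}
Let $P$ be monotone, and let $L \in \Lambda_y$. There is a model $\cF$ of $L$ with $P_x(\cF) \ge P(L)$ for all $x$. If $P$ is strict at $L$, we may arrange that $P_x(\cF) > P(L)$ for all $x \ne y$.
\end{prop}
\begin{proof}
Put $m = P(L)$ in the first case, and $m = P(L)+1$ in the second. For a model $\cF$, let $B(\cF) = \{x \ne y \mid P_x(\cF) < m\}$. Choose $\cF$ so that the closure $Z$ of $B(\cF)$ is minimal. Suppose that $Z$ is nonempty, and let $z$ be a generic point of $Z$. We will find a nonempty open set $V \subset \bar z$ disjoint from $B(\cF)$, contradicting the density of $B(\cF)$ in $Z$.

Suppose $z = y$, and take $V$ as in Lemma~\ref{lem:generic}. An atom $M$ of $\cF$ at a point of $V \ssm \{y\}$ is an atom of every model of $L$, so $P(M) \ge m$.

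Suppose $z \ne y$. By hypothesis, $L$ has a model in the Serre subcategory $\{\cE \mid P_z(\cE) \ge m\}$. Using Lemma~\ref{lem:serre}(1), we replace $\cF$ by a subsheaf in that subcategory which is full at $y$. This does not enlarge $B(\cF)$, so it does not change $Z$. Now take $V \subset \bar z$ as in Lemma~\ref{lem:generic}. An atom $M$ of $\cF$ at a point of $V$ is an atom of every model of some atom $N$ of $\cF$ at $z$. By monotonicity, $P(M) \ge P(N) \ge m$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $P$ be ordered, let $x$ be a point, and let $m \in \Z$.
\begin{enumerate}
\item Every finite-length object $A \in \cC_x$ has a unique subobject $A'$ such that $P \ge m$ on the composition factors of $A'$ and $P < m$ on those of $A/A'$.
\item Let $A, B \in \cC_x$. Suppose that $P_x(A) \ge m$, and that $B$ has finite length with $P < m$ on its composition factors. Then $\Ext^r(A,B) = 0$ for all $r$.
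\end{enumerate}
\end{lem}
\begin{proof}
The $\Ext^1$-vanishing in Definition~\ref{defn:perv} lets us reorder a composition series so that $P$ is nonincreasing along it. This gives the existence in~(1). The uniqueness is clear, and so is the case $r = 0$ of~(2).

For $r > 0$, a class in $\Ext^r(A,B)$ is killed by some embedding $B \hto E$. By Lemma~\ref{lem:ar}(2), we may replace $E$ by a quotient of finite length. By~(1), we may replace it by a further quotient on whose composition factors $P < m$. The class comes from $\Ext^{r-1}(A,E/B)$, which vanishes by induction.
\end{proof}

\section{The $t$-structure: Orthogonality}
\label{sect:orth}

For an arbitrary function $P : \Lambda \to \Z$, define full subcategories of $\cD$ by
\begin{align*}
\dl P0 &= \{ K \mid \text{$P_x(H^k(K)) \ge k$ for all $x \in X^\gen$ and all $k \in \Z$} \}, \\
\dg P0 &= \D(\dl{\bar P}0).
\end{align*}
Put $\dl Pn = \dl P0[-n]$ and $\dg Pn = \dg P0[-n]$. These categories are stable under extensions, and we have $\dl P{-1} \subset \dl P0$ and $\dg P1 \subset \dg P0$. The following theorem will be proved in this section and the next.

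\begin{thm}\label{thm:main}
The pair $(\dl P0, \dg P0)$ is a $t$-structure on $\cD$ if and only if $P$ is an atomic perversity. In that case, it is bounded and nondegenerate.
\end{thm}

\begin{lem}\label{lem:test}
Let $P$ be ordered, and let $K$ be a bounded-above complex over $\cC_x$.
\begin{enumerate}
\item If $P_x(H^k(K)) \ge k$ for all $k$, then $\Hom(K,L[-k]) = 0$ for all $L \in \Lambda_x$ and all $k > P(L)$.
\item Otherwise, there exist $L \in \Lambda_x$, $k > P(L)$, and a morphism $K \to L[-k]$ that is surjective on $H^k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\Hom(K,L[-k]) \simeq \Hom(\tau^{\ge k}K,L[-k])$. For $j \ge k$, we have $P_x(H^j(K)) > P(L)$, so all the groups $\Ext^r(H^j(K),L)$ vanish by Lemma~\ref{lem:ext}(2).

(2) Let $k$ be the largest integer with $P_x(H^k(K)) < k$. By Lemmas~\ref{lem:ar} and~\ref{lem:ext}(1), $H^k(K)$ has a simple quotient $L$ with $P(L) < k$. As in~(1), we have $\Hom((\tau^{\ge k+1}K)[-1],L[-k]) = 0$. Hence the map $H^k(K)[-k] \to L[-k]$ extends to $\tau^{\ge k}K$, and we compose it with $K \to \tau^{\ge k}K$.
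\end{proof}

Applying this lemma to $\bar P$ and dualizing, we find that for ordered $P$,
\begin{equation}\label{eqn:cotest}
K \in \dg P1 \iff \text{$\Hom(L[-k],K_x) = 0$ for all $x$, $L \in \Lambda_x$, and $k \le P(L)$.}
\end{equation}

\begin{prop}\label{prop:orth}
If $P$ is ordered, then $\Hom(A,B) = 0$ for all $A \in \dl P0$ and $B \in \dg P1$.
\end{prop}
\begin{proof}
The category $\dl P0$ is stable under standard truncation, so we may assume that $A = \cF[-k]$ for a nonzero sheaf $\cF$. We use noetherian induction on its support. Let $f : A \to B$ be a morphism, and let $x$ be a generic point of $\supp\cF$. The object $\cF_x$ has finite length, and $P \ge k$ on its composition factors, so $f_x = 0$ by~\eqref{eqn:cotest}. By Lemma~\ref{lem:del}, $f$ factors through $(\cF/\cF')[-k]$ for some $\cF'$ that is full at $x$. This object lies in $\dl P0$ and has smaller support, so $f = 0$.
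\end{proof}

\section{The $t$-structure: Distinguished Triangles}
\label{sect:dt}

When $K_x$ has finite-length cohomology, we write $\ell_x(K)$ for the sum of the lengths of the $H^k(K_x)$.

\begin{lem}\label{lem:lift}
Let $K \in \cD$ and $L \in \Lambda_x$.
\begin{enumerate}
\item If $P$ is monotone and $k \le P(L)$, every morphism $L[-k] \to K_x$ is the localization of a morphism $A \to K$, where $A \in \dl P0$ is supported on $\bar x$.
\item If $P$ is comonotone and $k \ge P(L)$, every morphism $K_x \to L[-k]$ is the localization of a morphism $K \to B$, where $B \in \dg P0$ is supported on $\bar x$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a model $\cF$ of $L$ as in Proposition~\ref{prop:uniform}. By Lemma~\ref{lem:del}, we can take $A = \cF'[-k]$ for some $\cF' \subset \cF$ that is full at $x$. Part~(2) is dual.
\end{proof}

\begin{prop}\label{prop:dt}
If $P$ is an atomic perversity, then $\cD = \dl P0 * \dg P1$.
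\end{prop}
\begin{proof}
We prove by noetherian induction on a closed set $Z$ that every $K$ supported on $Z$ lies in $\dl P0 * \dg P1$. Fix a generic point $x$ of $Z$. We use a second induction on $\ell_x(K)$. If $\ell_x(K) = 0$, then $K$ is supported on a proper closed subset of $Z$, and we are done. Assume that $\ell_x(K) > 0$.

Suppose first that $P_x(H^k(K)) < k$ for some $k$. Lemma~\ref{lem:test}(2) gives a morphism $K_x \to L[-j]$, with $j > P(L)$, that is surjective on $H^j$. By Lemma~\ref{lem:lift}(2), applied to $K[1]$, it comes from a morphism $K \to B$, where $B \in \dg P1$ is supported on $\bar x$. The cocone $K'$ is supported on $Z$ and has $\ell_x(K') = \ell_x(K)-1$. We conclude by induction, since $K \in \{K'\} * \dg P1$.

Otherwise, let $k$ be the smallest integer with $H^k(K_x) \ne 0$, and let $L$ be a simple subobject of $H^k(K_x)$. Then $k \le P(L)$, so the morphism $L[-k] \to K_x$ comes from a morphism $A \to K$ as in Lemma~\ref{lem:lift}(1). The cone $K'$ is supported on $Z$ and has $\ell_x(K') = \ell_x(K)-1$, and $K \in \dl P0 * \{K'\}$.
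\end{proof}

We turn to the converse. In the next two statements, $P$ is an arbitrary function.

\begin{lem}\label{lem:supp}
Let $A \to K \to B \to$ be a distinguished triangle with $A \in \dl P0$ and $B \in \dg Pn$, where $n \ge 0$. Then $\supp K = \supp A \cup \supp B$. If $x$ is a generic point of this set, there are short exact sequences
\[
0 \to H^k(A_x) \to H^k(K_x) \to H^k(B_x) \to 0,
\]
with $P \ge k$ on the composition factors of the first term and $P \le k-n$ on those of the last.
\end{lem}
\begin{proof}
Let $x$ be a generic point of $\supp A \cup \supp B$. The assertion on composition factors holds for $A$ by definition, and for $B$ by~\eqref{eqn:dual}. Thus $H^k(B_x)$ and $H^{k+1}(A_x)$ have no composition factor in common, and the connecting maps vanish. This gives the short exact sequences, and shows that $x \in \supp K$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\cD = \dl P0 * \dg P1$, then $P$ is an atomic perversity.
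\end{prop}
\begin{proof}
Let $L \in \Lambda_y$ and $a = P(L)$. Given a sheaf $\cF$ with support $\bar y$, choose a distinguished triangle $A \to \cF[-a] \to B \to$ with $A \in \dl P0$ and $B \in \dg P1$, and put $\cE = H^a(A)$. Then $P_x(\cE) \ge a$ for all $x$. By Lemma~\ref{lem:supp}, $\cE$ is supported on $\bar y$, and $\cE_y$ is a subobject of $\cF_y$ such that $P < a$ on the composition factors of the quotient.

If $\cF$ is a model of $L$, it follows that $\cE$ is one too. Hence $P$ is monotone. Next, given an extension $0 \to M \to E \to L \to 0$ in $\cC_y$ with $M \in \Lambda_y$ and $P(M) < a$, choose $\cF$ with $\cF_y \simeq E$. The subobject $\cE_y$ splits the extension. Hence $P$ is ordered. Finally, applying $\D$ shows that $\bar P$ satisfies the same hypothesis as $P$, so $P$ is comonotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence follows from Propositions~\ref{prop:orth}, \ref{prop:dt}, and~\ref{prop:nec}. Let $P$ be an atomic perversity. The sheaves $\cF$ with $\inf_x P_x(\cF) > -\infty$ form a Serre subcategory. It contains a model of every atom by Proposition~\ref{prop:uniform}, so it is all of $\cC$ by Lemma~\ref{lem:serre}(2). Thus every object of $\cD$ lies in some $\dl Pn$, and dually in some $\dg Pm$. The $t$-structure is therefore bounded, and hence nondegenerate.
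\end{proof}

\begin{rmk}
Suppose $P$ is ordered and monotone. By Proposition~\ref{prop:orth}, \eqref{eqn:cotest}, and Lemma~\ref{lem:lift}(1), $\dg P1$ is the right orthogonal of $\dl P0$. So if $P$ is not comonotone, $\dl P0$ is not the aisle of any $t$-structure on $\cD$.
\end{rmk}

We say that a $t$-structure $(\cU^{\le 0},\cU^{\ge 0})$ on $\cD$ is \emph{defined by support and cosupport conditions} if there are Serre subcategories $\cS_k, \cT_k \subset \cC$ such that
\begin{align*}
\cU^{\le 0} &= \{K \mid \text{$H^k(K) \in \cS_k$ for all $k$}\}, \\
\cU^{\ge 0} &= \{K \mid \text{$H^k(\D K) \in \cT_k$ for all $k$}\}.
\end{align*}

\begin{thm}\label{thm:class}
The assignment $P \mapsto (\dl P0,\dg P0)$ is a bijection from atomic perversities to bounded $t$-structures on $\cD$ defined by support and cosupport conditions.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:uniform}, $P(L)$ is the largest $k$ such that $\cF[-k] \in \dl P0$ for some model $\cF$ of $L$. So the assignment is injective.

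Now let $(\cU^{\le 0},\cU^{\ge 0})$ be given. The sequences $\cS_k$ and $\cT_k$ are decreasing in $k$. Put
\[
P(L) = \sup\{k \mid L \in \Lambda(\cS_k)\}, \qquad
Q(L) = \sup\{k \mid L \in \Lambda(\cT_k)\}.
\]
Both sets are nonempty, because the $t$-structure is bounded. Suppose that $L \in \Lambda_y$ has a model $\cF \in \cS_a$ and that $L^\dagger$ has a model $\cE \in \cT_b$. By Lemma~\ref{lem:del}, after shrinking $\cF$ there is a nonzero morphism $\cF \to (\D\cE)[\cod y]$. Since $\cF[-a] \in \cU^{\le 0}$ and $(\D\cE)[b] \in \cU^{\ge 0}$, this forces $a + b \le \cod y$. Thus $P$ and $Q$ take finite values, and $Q \le \bar P$.

By Lemma~\ref{lem:serre}(2), we have $\cU^{\le 0} = \dl P0$ and $\cU^{\ge 0} = \D(\dl Q0) \subset \dg P0$. Proposition~\ref{prop:nec} now shows that $P$ is an atomic perversity. Its $t$-structure has the same aisle as the given one, so the two coincide.
\end{proof}

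\section{Simple Objects}
\label{sect:simple}

Let $P$ be an atomic perversity, and let $\cM$ be the heart of its $t$-structure. We write ${}^P\!H^0 : \cD \to \cM$ for the cohomology functor. We will use the following consequences of Lemma~\ref{lem:supp} without comment. Truncation does not enlarge supports, and neither does passing to subobjects or quotients in $\cM$. If $y$ is a generic point of a closed set $Z$, then $\ell_y$ is additive on short exact sequences of objects of $\cM$ supported on $Z$. For such an object $K$, we have $P = k$ on the composition factors of $H^k(K_y)$.

An object $K \in \cM$ is \emph{of type $L \in \Lambda_y$} if $\supp K = \bar y$ and $K_y \simeq L[-P(L)]$. In that case, $\D K$ is of type $L^\dagger$ for $\bar P$. We call $K$ \emph{tight} if, in addition, no nonzero quotient of $K$ vanishes at $y$.

Call a model $\cF$ of $L$ \emph{good} if $P_x(\cF) \ge P(L)$ for all $x$, and \emph{very good} if the inequality is strict for all $x \ne y$. Both properties pass to subsheaves that are full at $y$. For a good model, put $\Delta(\cF) = {}^P\!H^0(\cF[-P(L)])$. By Lemma~\ref{lem:supp}, this object is of type $L$.

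\begin{lem}\label{lem:tight}
If $\cF$ is very good, then $\Delta(\cF)$ is tight. A tight object of type $L$ exists if and only if $P$ is strict at $L$.
\end{lem}
\begin{proof}
Let $L \in \Lambda_y$ and $a = P(L)$. Suppose $\cF$ is very good, and let $B \in \cM$ vanish at $y$. A morphism $\Delta(\cF) \to B$ is the same as a morphism $\cF[-a] \to B$. By Lemma~\ref{lem:del}, the latter factors through $(\cF/\cF')[-a]$ for some $\cF'$ that is full at $y$. This object lies in $\dl P{-1}$, so the morphism is zero. Thus $\Delta(\cF)$ is tight. If $P$ is strict at $L$, a very good model exists by Proposition~\ref{prop:uniform}.

Conversely, let $K$ be tight of type $L$. Then $H^a(K)$ is a model of $L$. Suppose that $P_x(H^a(K)) \le a$ for some $x \in \bar y \ssm \{y\}$. Lemma~\ref{lem:test}(2), applied to $K_x[-1]$, gives a nonzero morphism $K_x \to M[-k]$ with $M \in \Lambda_x$ and $k \ge P(M)$. By Lemma~\ref{lem:lift}(2), there is a nonzero morphism $K \to B$, where $B \in \dg P0$ is supported on $\bar x$. It factors through ${}^P\!H^0(B)$, and its image there is a nonzero quotient of $K$ vanishing at $y$. This contradiction shows that $P$ is strict at $L$.
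\end{proof}

\begin{lem}\label{lem:sub}
Let $K \in \cM$, let $y$ be a generic point of its support, and let $L$ be a simple subobject of the lowest nonzero cohomology object of $K_y$. Let $\cF$ be a good model of $L$. For every sufficiently small $\cF' \subset \cF$ that is full at $y$, there is a morphism $\Delta(\cF') \to K$ whose image is of type $L$.
\end{lem}
\begin{proof}
The degree in question is $P(L)$, so we have a nonzero morphism $L[-P(L)] \to K_x$ with $x = y$. By Lemma~\ref{lem:del}, it comes from a morphism $\cF'[-P(L)] \to K$, which factors through $\Delta(\cF')$. The image is a quotient of $\Delta(\cF')$ that does not vanish at $y$, so it is of type $L$.
\end{proof}

\begin{thm}\label{thm:simple}
Every simple object of $\cM$ is of type $L$ for some atom $L$. A simple object of type $L$ exists if and only if $P$ is strict at $L$ and $\bar P$ is strict at $L^\dagger$. It is then unique up to isomorphism.
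\end{thm}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:sub}. A simple object and its dual are both tight, so the two conditions are necessary by Lemma~\ref{lem:tight}.

Suppose that they hold for $L \in \Lambda_y$. Applying Lemma~\ref{lem:tight} to $\bar P$ and dualizing, we obtain an object $K \in \cM$ of type $L$ with no nonzero subobject vanishing at $y$. By Lemma~\ref{lem:sub}, $K$ has a subobject $S$ of type $L$ that is a quotient of $\Delta(\cF)$, with $\cF$ very good. No nonzero subobject or quotient of $S$ vanishes at $y$, and $\ell_y(S) = 1$. Hence $S$ is simple.

If $S'$ is another simple object of type $L$, then for small enough $\cF$ there are surjections from $\Delta(\cF)$ onto both $S$ and $S'$. The kernel of the first vanishes at $y$, so its image in $S'$ is zero. Thus $S \simeq S'$.
\end{proof}

\begin{thm}\label{thm:chain}
The category $\cM$ is artinian if and only if $P$ is strictly monotone. It is noetherian if and only if $P$ is strictly comonotone. If it is both, then $X^\gen$ is finite.
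\end{thm}
\begin{proof}
Suppose $\cM$ is artinian, and let $K$ be an object of type $L \in \Lambda_y$. A subobject of $K$ that is minimal among those not vanishing at $y$ is tight. By Lemma~\ref{lem:tight}, $P$ is strict at $L$.

Conversely, suppose $P$ is strictly monotone. We show that every $K \in \cM$ supported on a closed set $Z$ is artinian, by noetherian induction on $Z$ and then by induction on $\ell_y(K)$, where $y$ is a generic point of $Z$. We may assume that $\ell_y(K) > 0$. By Lemmas~\ref{lem:tight} and~\ref{lem:sub}, $K$ has a tight subobject $K'$ whose type lies in $\Lambda_y$. The quotient $K/K'$ is artinian by the second induction. Every proper subobject of $K'$ vanishes at $y$, and so is artinian by the first. Hence $K'$ and $K$ are artinian. The noetherian case is dual.

Finally, suppose $P$ is strictly monotone and comonotone. Given a point $y$, choose $V \subset \bar y$ as in Lemma~\ref{lem:inv}. The conditions of Definition~\ref{defn:perv} pass to locally closed subschemes, so Theorem~\ref{thm:simple} gives a simple object $S$ of type $\one_y$ on the scheme $V$. An invariant function $f$ on $V$ that is invertible at $y$ acts on $S$ by a nonzero endomorphism, and hence by an automorphism. Since $\supp S = V$, Nakayama's lemma shows that $f$ has no zeros. Therefore $y$ is the only point of $V$. We have shown that every point is open in its closure, and it follows by noetherian induction that $X^\gen$ is finite.
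\end{proof}

Thus, when $\cM$ has finite length, its simple objects are in bijection with $\Lambda$. We conclude by showing that no other $t$-structures have simple objects of this form.

\begin{thm}\label{thm:rigid}
Let $(\cU^{\le 0},\cU^{\ge 0})$ be a bounded $t$-structure on $\cD$ with finite-length heart. Suppose that its simple objects can be indexed as $\{S_L\}_{L \in \Lambda}$ in such a way that for $L \in \Lambda_y$, we have $\supp S_L = \bar y$ and $(S_L)_y \simeq L[-P(L)]$ for some integer $P(L)$. Then $P$ is a strictly monotone and comonotone atomic perversity, and $(\cU^{\le 0},\cU^{\ge 0}) = (\dl P0,\dg P0)$.
\end{thm}
\begin{proof}
We claim that every object supported on a closed set $Z$ lies in the triangulated category generated by those $S_L$ that are supported on $Z$. Let $y$ be a generic point of $Z$. By noetherian induction and d\'evissage, it suffices to treat a sheaf $\cF$ supported on $Z$ with $\cF_y = L$ simple, and we may replace $\cF$ by any subsheaf that is full at $y$. By Lemma~\ref{lem:del}, there is then a morphism $\cF[-P(L)] \to S_L$ whose cone vanishes at $y$. The claim follows. Consequently, an object vanishes at a point $x$ if and only if all composition factors of its $\cU$-cohomology objects do.

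Let $K \in \cU^{\le 0}$, $L \in \Lambda_x$, and $n \le 0$. A morphism $g: K_x \to (S_L)_x[n]$ is represented by a diagram $K \leftarrow K' \to S_L[n]$, in which the cone of the first arrow vanishes at $x$. By the previous paragraph, we may truncate $K'$ and assume that $K' \in \cU^{\le 0}$. Hence $g = 0$ if $n < 0$. If $n = 0$ and $K = S_M$ with $M \in \Lambda_x \ssm \{L\}$, then $S_L$ is not a composition factor of the zeroth $\cU$-cohomology of $K'$, so again $g = 0$.

Taking $K = S_M$ and $n = 1 + P(L) - P(M)$, we see that $\Ext^1(M,L) = 0$ whenever $P(M) > P(L)$. So $P$ is ordered. The vanishing for $n < 0$ and Lemma~\ref{lem:test}(2) then give $\cU^{\le 0} \subset \dl P0$. Dually, $\cU^{\ge 0} \subset \dg P0$. By Proposition~\ref{prop:nec}, $P$ is an atomic perversity, and the two inclusions force the $t$-structures to coincide. Strictness follows from Theorem~\ref{thm:chain}.
\end{proof}

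\section{Staggered $t$-structures}
\label{sect:stag}

The tensor product descends to each $\cC_x$, and the tensor product of two atoms at $x$ is a nonzero object of finite length.

\begin{defn}
A \emph{grading} is a function $s : \Lambda \to \Z$ such that $s(N) = s(L) + s(M)$ whenever $L, M \in \Lambda_x$ and $N$ is a composition factor of $L \otimes M$. It is a \emph{step function} if, in addition, $-s$ is ordered and monotone.
\end{defn}

Let $s$ be a grading. We call $s(L)$ the \emph{step} of $L$, and we say that a finite-length object is \emph{pure of step $w$} if all its composition factors have step $w$. Let $s_x(\cF)$ be the supremum of the steps of the atoms of $\cF$ at $x$. Note that $s(\one_x) = 0$. Given a function $p : X^\gen \to \Z$, put
\[
\alt x = s(\one_x^\dagger), \qquad \scod x = \cod x + \alt x, \qquad \bar p(x) = \scod x - p(x).
\]
We write $p - s$ for the function sending $L \in \Lambda_x$ to $p(x) - s(L)$. We have $L^\dagger \simeq \cHom(L,\one_x^\dagger)$, so there is a nonzero evaluation map $L \otimes L^\dagger \to \one_x^\dagger$. Hence $s(L^\dagger) = \alt x - s(L)$, and
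\begin{equation}\label{eqn:pbar}
\overline{p-s} = \bar p - s.
\end{equation}

The next proposition is the only place where we use the axioms (S1)--(S9) for an $s$-structure~\cite[Section~3]{a}. Of axiom~(S9) we need only the case $r = 1$, and we may allow the open set in that axiom to depend on both sheaves.

\begin{prop}\label{prop:compare}
Let $(\{\cC_{\le w}\},\{\cC_{\ge w}\})_{w \in \Z}$ be an $s$-structure on $X$. Then
\[
s(L) = \min\{w \mid L \in \Lambda(\cC_{\le w})\}
\]
is a step function. For every $p : X^\gen \to \Z$, the subcategories of $\cD$ defined by the formulas in~\cite[Section~7]{a} are $\dl{p-s}0$ and $\dg{p-s}0$.
\end{prop}
\begin{proof}
For $L \in \Lambda_y$, choose a model $\cF_L$ that is killed by $\cI_y$ and has no nonzero subsheaf vanishing at $y$. By Lemma~\ref{lem:serre}(1), $\cF_L$ has a nonzero subsheaf in $\cC_{\le w}$ if and only if $L \in \Lambda(\cC_{\le w})$. Since $\cC_{\ge w}$ is the right orthogonal of $\cC_{\le w-1}$, we see that $s(L)$ is the largest $w$ with $\cF_L \in \cC_{\ge w}$. It is finite by~(S5). The same lemma shows that a sheaf $\cE$ supported on $\bar y$ lies in $\cC_{\le w}$ over some dense open subset of $\bar y$ if and only if $s_y(\cE) \le w$. In particular, $\alt y$ agrees with the altitude of~\cite[Definition~6.3]{a}.

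The function $-s$ is monotone, because $L$ has a model in $\cC_{\le s(L)}$. It is ordered by~(S9), applied to such a model and to $\cF_M$, where $s(M) > s(L)$. By~(S6), the composition factors of $L \otimes M$ have step at most $s(L)+s(M)$. By~(S7) and~(S8), every subquotient of $\cF_L \otimes \cF_M$ lies in $\cC_{\ge s(L)+s(M)}$ over a dense open subset of $\bar y$, which gives the opposite inequality. Thus $s$ is a step function.

Put $P = p-s$. In our notation, the condition of~\cite{a} for $K$ to lie in the aisle is that $P_x(H^k(Li^*K)) \ge k$ for all $k$, all $x$, and all closed subschemes $i : Z \hto X$ with underlying space $\bar x$. The schemes $Z$ and $X$ have the same atoms at $x$, and $P$ is ordered on both. By adjunction,
\[
\Hom((Li^*K)_x, M[-k]) \simeq \Hom(K_x,M[-k]) \qquad\text{for all $M \in \Lambda_x$.}
\]
Applying Lemma~\ref{lem:test} on $Z$ and on $X$, we find that the condition is equivalent to $K \in \dl P0$. The other category is defined in~\cite{a} as the dual of the aisle for $\bar p$, so it equals $\dg P0$ by~\eqref{eqn:pbar}.
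\end{proof}

Until Theorem~\ref{thm:stag}, let $s$ be any grading such that $-s$ is ordered.

\begin{lem}\label{lem:top}
Let $\cF$ and $\cE$ be sheaves that do not vanish at $x$.
\begin{enumerate}
\item We have $s_x(\cF) = s_x(\cF/\cI_x\cF) \in \Z$, and $s_x(\cF \otimes \cE) = s_x(\cF) + s_x(\cE)$.
\item Let $w = s_x(\cF)$, and let $\cQ_j$ be the largest quotient of $(\cF/\cI_x^j\cF)_x$ that is pure of step $w$. If $\cJ$ is an ideal that kills every $\cQ_j$, then $s_x(\cJ\cF) < w$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{lem:ext}(1), the largest step occurring in $(\cF/\cI_x^j\cF)_x$ is the step of a simple quotient, and that is a quotient of $(\cF/\cI_x\cF)_x$. This gives the first equality. For the second, we may therefore assume that $\cF$ and $\cE$ are killed by $\cI_x$. Right exactness of the tensor product gives ``$\le$,'' and tensoring two simple quotients of largest step gives ``$\ge$.''

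(2) By Lemma~\ref{lem:ar}(2), applied to a quotient of $\cF$, every atom of $\cJ\cF$ at $x$ is a composition factor of the image of $\cJ\cF$ in some $(\cF/\cI_x^j\cF)_x$. This image lies in the kernel of the map to $\cQ_j$, and all steps in that kernel are less than $w$.
\end{proof}

In particular, $s_x(\cO_X) = 0$, so $s_x \le 0$ on every subquotient of $\cO_X$.

\begin{defn}\label{defn:level}
Let $x \in \bar y \ssm \{y\}$. The pair $(y,x)$ is \emph{level} if $s_x(\cJ) = 0$ for every nonzero ideal $\cJ \subset \cO_{\bar y}$.
\end{defn}

For $L \in \Lambda_y$ and $x \in \bar y$, put
\[
m_x(L) = \inf\{ s_x(\cF) \mid \text{$\cF$ is a model of $L$}\} \in \Z \cup \{-\infty\}.
\]
By Lemma~\ref{lem:serre}(1), it suffices to take the infimum over the subsheaves of one model that are full at $y$. So for $x \ne y$, the pair $(y,x)$ is level if and only if $m_x(\one_y) = 0$.

\begin{prop}\label{prop:dichot}
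Let $x \in \bar y \ssm \{y\}$.
\begin{enumerate}
\item If $(y,x)$ is not level, then $m_x(L) = -\infty$ for all $L \in \Lambda_y$.
\item If $(y,x)$ is level and $m_x - s$ is bounded above on $\Lambda_y$, then $m_x(L) = s(L)$ for all $L \in \Lambda_y$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\cJ \subset \cO_{\bar y}$ be a nonzero ideal with $s_x(\cJ) < 0$, and let $\cF$ be a model of $L$ killed by $\cI_y$. Then $\cJ^n\cF$ is a model of $L$ and a quotient of $\cJ^{\otimes n} \otimes \cF$. Hence $s_x(\cJ^n\cF) \le s_x(\cF) - n$.

(2) Suppose that $w = m_x(L) > s(L)$, and choose a model $\cF$ with $s_x(\cF) = w$. The composition factors $N$ of $L^{\otimes n}$ have step $ns(L)$, so for large $n$ they all satisfy $m_x(N) < nw$. By Lemma~\ref{lem:serre}(1), there is a subsheaf $\cE \subset \cF^{\otimes n}$, full at $y$, with $s_x(\cE) < nw$. The annihilator $\cJ \subset \cO_X$ of $\cF^{\otimes n}/\cE$ is full at $y$. Define $\cQ_j$ as in Lemma~\ref{lem:top}(2). The quotient $\cQ_j^{\otimes n}$ of $\cF_x^{\otimes n}$ is pure of step $nw$, so $\cE$ maps to zero in it. Thus $\cJ$ kills every $\cQ_j^{\otimes n}$.

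Let $\xi$ be a generic point of the scheme $\bar x$, and let $R$ be the completion of $\cO_{X,\xi}$. We have $\cQ_{j+1}/\cI_x^j\cQ_{j+1} = \cQ_j$. Hence $Q = \varprojlim (\cQ_j)_\xi$ is a finitely generated $R$-module with $Q/\cI_x^jQ = (\cQ_j)_\xi$. By Krull's intersection theorem, $\cJ$ kills $Q^{\otimes n}$. The modules $Q$ and $Q^{\otimes n}$ have the same support in $\Spec R$, so some power $\cJ^r$ kills $Q$, and hence every $\cQ_j$. By Lemma~\ref{lem:top}(2), the model $\cJ^r\cF$ has $s_x(\cJ^r\cF) < w$, a contradiction. We conclude that $m_x \le s$ on $\Lambda_y$.

For the opposite inequality, let $M$ be a simple subobject of $\cHom(L,\one_y)$. (This object is nonzero, because every nonzero finite module over an artinian local ring has a nonzero map to the ring.) Then $\one_y$ is a quotient of $L \otimes M$, so $s(M) = -s(L)$. If $\cF$ and $\cE$ are models of $L$ and $M$, some subquotient of $\cF \otimes \cE$ is a model of $\one_y$. Therefore $s_x(\cF) + s_x(\cE) \ge m_x(\one_y) = 0$. It follows that $m_x(L) \ge -m_x(M) \ge -s(M) = s(L)$.
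\end{proof}

We can now prove the main result on staggered $t$-structures. By Proposition~\ref{prop:compare}, it applies to every $s$-structure, and the condition on $s$ is then automatic.

\begin{thm}\label{thm:stag}
Let $s$ be a grading, and let $p : X^\gen \to \Z$ be any function. The pair $(\dl{p-s}0,\dg{p-s}0)$ is a $t$-structure if and only if $s$ is a step function and
\[
0 \le p(x) - p(y) \le \scod x - \scod y
\]
for every level pair $(y,x)$. In that case, the $t$-structure is bounded and nondegenerate, and the following hold.
\begin{enumerate}
\item The heart is artinian (resp.~noetherian) if and only if the left-hand (resp.\ right-hand) inequality is strict for every level pair.
\item There is a simple object of type $L \in \Lambda_y$ if and only if both inequalities are strict for every level pair with first member $y$. It is unique, and these are all the simple objects.
\end{enumerate}
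\end{thm}
\begin{proof}
The function $p-s$ is ordered if and only if $-s$ is. By Theorem~\ref{thm:main}, we may assume that this holds. By definition, $p-s$ is monotone if and only if
\begin{equation}\label{eqn:mono}
m_x(L) - s(L) \le p(x) - p(y)
\end{equation}
for all $y$, all $L \in \Lambda_y$, and all $x \in \bar y \ssm \{y\}$. By Proposition~\ref{prop:dichot}, this is automatic for pairs that are not level. For a level pair, it holds for all $L$ if and only if $m_x = s$ on $\Lambda_y$ and $p(y) \le p(x)$. The case $p = 0$ shows that $-s$ is monotone if and only if $m_x = s$ on $\Lambda_y$ for all level pairs.

Thus $p-s$ is monotone if and only if $s$ is a step function and $p(y) \le p(x)$ for all level pairs. When this is so, \eqref{eqn:mono} also shows that $p-s$ is strict at $L \in \Lambda_y$ if and only if $p(y) < p(x)$ for all level pairs $(y,x)$. By~\eqref{eqn:pbar}, the same statements with $\bar p$ in place of $p$ describe comonotonicity. The theorem now follows from Theorems~\ref{thm:main}, \ref{thm:simple}, and~\ref{thm:chain}.
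\end{proof}

\begin{cor}\label{cor:exist}
Let $s$ be a step function.
\begin{enumerate}
\item Every $p$ gives a $t$-structure if and only if there are no level pairs. All the hearts then have finite length.
\item Some $p$ gives a $t$-structure with finite-length heart if and only if $\scod x - \scod y \ge 2$ for all level pairs. One may then take $p = \lfloor \frac12 \scod \rfloor$.\qed
\end{enumerate}
\end{cor}

For a recessed $s$-structure, $s_x(\cI_x) < 0$ for all $x$. The image of $\cI_x$ in $\cO_{\bar y}$ then shows that $(y,x)$ is not level. So part~(1) contains the theorem of Achar and Treumann quoted in Section~\ref{sect:intro}.

\section{Schemes over an Algebraically Closed Field}
\label{sect:field}

In this section, the base is an algebraically closed field $\Bbbk$ of any characteristic, $G$ is smooth, and $X$ is separated. The letters $z$, $z'$ denote $\Bbbk$-points of $X$, and their neighborhoods are not required to be $G$-invariant. We write $G_z$ for the scheme-theoretic stabilizer, $\cF(z)$ for the fiber of $\cF$, and $[z] \in X^\gen$ for the point given by the orbit $Gz$. Thus $\Lambda_{[z]}$ is the set of irreducible representations of $G_z$.

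Let $s$ be a grading. A cocharacter $\lambda : \Gm \to G_z$ \emph{represents $s$ at $z$} if it acts on each irreducible representation $L$ of $G_z$ with the single weight $s(L)$.

\begin{lem}\label{lem:cochar}
The function $-s$ is ordered if and only if $s$ is represented at each $z$ by a cocharacter $\lambda$ with the following properties:
\begin{enumerate}
\item[(C1)] In every representation $E$ of $G_z$, the sum $E_{\le w}$ of the weight spaces of weight $\le w$ is a subrepresentation, for all $w$.
\item[(C2)] The weights of $\lambda$ on the conormal space $\cI_{[z]}(z)$ are $\le 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $-s$ is ordered. By Lemma~\ref{lem:ext}(1), each representation of $G_z$ has a unique increasing filtration whose $w$th quotient is pure of step $w$. These filtrations are compatible with exact sequences and tensor products, so the associated graded space is a fiber functor. Since $\Bbbk$ is algebraically closed, it is isomorphic to the forgetful one~\cite[Theorem~3.2]{dm}. Its grading therefore defines a cocharacter $\lambda$ representing $s$. Comparing weights, we see that the filtration of $E$ is given by the $E_{\le w}$, which proves~(C1). Condition~(C2) holds because $s_{[z]}(\cI_{[z]}) \le 0$.

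Conversely, let $x = [z]$, and let $0 \to M \to E \to L \to 0$ be an extension of atoms in $\cC_x$ with $s(L) < s(M)$. The action of $\cI_x$ on $E$ is given by a map $\cI_x/\cI_x^2 \otimes L \to M$, which vanishes by~(C2). So $E$ is a representation of $G_z$, and $E_{\le s(L)}$ splits the extension.
\end{proof}

Applying~(C1) to a faithful representation shows that the weights of $\lambda$ on $\Lie G_z$ are $\le 0$.

For the next two lemmas, assume that $-s$ is ordered. Fix $z$, choose $\lambda$ as in Lemma~\ref{lem:cochar}, and put $x = [z]$. Let $W = X^\lambda$ be the fixed-point scheme. It is closed in $X$, but usually not $G$-invariant. The restriction of a sheaf $\cF$ to $W$ is the direct sum of its weight components $(\cF|_W)_v$. Let $W_w(\cF)$ be the support of $\bigoplus_{v \ge w} (\cF|_W)_v$. By Lemma~\ref{lem:top}(1), $s_x(\cF) \ge w$ if and only if $z \in W_w(\cF)$.

\begin{lem}\label{lem:fixed}
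Suppose $x \in \bar y$, and let $\cF$ be a model of $L \in \Lambda_y$. Then $m_x(L) \ge w$ if and only if $z$ lies in the closure of $W_w(\cF) \cap V$ for every nonempty invariant open set $V \subset \bar y$. In particular, if $x \ne y$, then $(y,x)$ is level if and only if $z$ lies in the closure of $W \cap V$ for every such $V$.
\end{lem}
\begin{proof}
Any two models are isomorphic over some $V$, so the condition does not depend on $\cF$. If it holds, then $z \in W_w(\cF)$ for every model, because $W_w(\cF)$ is closed. Hence $m_x(L) \ge w$.

Suppose that the condition fails for $V$, but that $v = m_x(L) \ge w$. Choose $\cF$ with $s_x(\cF) = v$. Near $z$, the sheaf $(\cF|_W)_v$ is supported on $\bar y \ssm V$. So it is killed near $z$ by an invariant ideal $\cJ$ with zero set $\bar y \ssm V$. We will show that $\cJ$ kills the objects $\cQ_j$ of Lemma~\ref{lem:top}(2). The model $\cJ\cF$ then has $s_x(\cJ\cF) < v$, a contradiction.

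Choose $\lambda$-eigenvectors $t_1, \ldots, t_d$ in the completed local ring of $X$ at $z$ that restrict to a regular system of parameters on the smooth orbit $Gz$. For a finite-length object $N \in \cC_x$, let $\Phi(N)$ be the quotient of its completed stalk at $z$ by $(t_1,\ldots,t_d)$. If $N$ is a vector bundle on $Gz$, then $\Phi(N) = N(z)$ and the higher Koszul homology vanishes. By d\'evissage, $\Phi$ is exact and faithful, and the weights of $\lambda$ on the finite-dimensional space $\Phi(N)$ are the steps of $N$.

For large $n$, the space $\Phi(\cQ_j)$ is thus a $\lambda$-equivariant quotient of $\cF/\fm_z^n\cF$ having the single weight $v$. It is killed by all eigenvectors of nonzero weight in $\cO_X/\fm_z^n$, and these generate the ideal of $W$ in that ring. So $\Phi(\cQ_j)$ is a quotient of the stalk of $(\cF|_W)_v$ at $z$, and is killed by $\cJ$. The injective map $\Phi(\cJ\cQ_j) \to \Phi(\cQ_j)$ is therefore zero, and $\cJ\cQ_j = 0$.

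The last assertion is the case $\cF = \cO_{\bar y}$, $w = 0$.
\end{proof}

\begin{lem}\label{lem:weight}
For all $z' \in W$ in some neighborhood of $z$, the cocharacter $\lambda$ acts on the line $\one_{[z']}^\dagger(z')$ with weight $\alt x$.
\end{lem}
\begin{proof}
This holds for $z' = z$ by definition, so we must show that the weight is constant near $z$. Let $i_{z'}$ be the inclusion of $z'$. Up to a shift, there is a $\Gm$-equivariant isomorphism
\[
Ri_{z'}^!\omega_X \simeq \one_{[z']}^\dagger(z') \otimes \det T_{z'}(Gz').
\]
The dualizing complex induced on $W$ is the direct sum of its weight components. Its costalk at each $z'$ is one-dimensional, so these components have disjoint supports. Hence the weight of the left-hand side is locally constant on $W$. It remains to show that the nonzero weights of $T_{z'}(Gz')$, with their multiplicities, are constant near $z$.

Let $G^0$ be the centralizer of $\lambda$. Let $U^+$ and $U^-$ be the unipotent subgroups contracted by $\lambda$ and $\lambda^{-1}$, with Lie algebras $\fg_{>0}$ and $\fg_{<0}$. Applying~\cite[Proposition~2.1.8]{cgp} to $G$ and to the reduced stabilizer of $z'$, we obtain
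\[
\dim Gz' = \dim U^-z' + \dim G^0z' + \dim U^+z'.
\]
The tangent spaces at $z'$ to the three orbits on the right have negative, zero, and positive weights, respectively. So $T_{z'}(U^-z')$ and $T_{z'}(U^+z')$ are the negative and positive parts of $T_{z'}(Gz')$.

By~(C1), the map $\fg_{>0} \to T_{z'}X$ is injective for $z' = z$. It is therefore injective for $z'$ near $z$, and then $T_{z'}(U^+z') \simeq \fg_{>0}$. By~(C2), we have $T_z(U^-z) = (T_zX)_{<0}$. For $z' \in W$ near $z$, semicontinuity gives $\dim (T_{z'}X)_n \le \dim (T_zX)_n$ for every weight $n$, as well as $\dim U^-z' \ge \dim U^-z$. Together these force $T_{z'}(U^-z') = (T_{z'}X)_{<0} \simeq (T_zX)_{<0}$.
\end{proof}

\begin{thm}\label{thm:field}
Let $s$ be a step function. Then $\alt x = \alt y$ for every level pair $(y,x)$. Consequently, $p$ gives a $t$-structure if and only if
\[
0 \le p(x) - p(y) \le \dim\bar y - \dim\bar x
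\]
for every level pair. Some $p$ gives a finite-length heart if and only if no level pair has $\dim\bar y - \dim\bar x = 1$.
\end{thm}
\begin{proof}
Suppose first that $x = [z]$, and keep the notation above. Let $\cF$ be the model $H^{\cod y}(\omega_{\bar y})$ of $\one_y^\dagger$. By Rosenlicht's theorem~\cite{ros}, some nonempty invariant open set $V \subset \bar y$ has a geometric quotient. The quotient map is separable, so after shrinking $V$ it is a smooth morphism onto a smooth variety. The normal bundle in $V$ of each orbit is then equivariantly trivial, so $\cF(z') \simeq \one_{[z']}^\dagger(z')$ as representations of $G_{z'}$ for all $z' \in V$.

By Lemma~\ref{lem:weight}, near $z$ the set $W_w(\cF) \cap V$ equals $W \cap V$ if $w \le \alt x$, and is empty otherwise. Since $(y,x)$ is level, Lemma~\ref{lem:fixed} gives $m_x(\one_y^\dagger) = \alt x$. On the other hand, $m_x(\one_y^\dagger) = \alt y$ by Proposition~\ref{prop:dichot}(2).

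Now suppose that $x$ is not given by an orbit. Apply Lemma~\ref{lem:generic} to $\cO_{\bar x}$ and $x$, and choose $z$ in the resulting open set. Then $\one_{[z]}$ is an atom of every model of $\one_x$, so $(x,[z])$ is level. A nonzero ideal $\cJ \subset \cO_{\bar y}$ has an atom $M$ of step $0$ at $x$, so $s_{[z]}(\cJ) \ge m_{[z]}(M) = 0$. Thus $(y,[z])$ is level as well. By the first case, $\alt y = \alt\,[z] = \alt x$.

The remaining assertions follow from Theorem~\ref{thm:stag} and Corollary~\ref{cor:exist}.
\end{proof}

When there are finitely many orbits, the whole criterion can be read off from the cocharacters.

\begin{thm}\label{thm:finite}
Suppose $G$ has finitely many orbits on $X$. Let $s$ be a grading, and let $p$ be any function on the set of orbits. The pair $(\dl{p-s}0,\dg{p-s}0)$ is a $t$-structure if and only if $s$ is represented at each $z$ by a cocharacter $\lambda$ satisfying {\rm(C1)}, {\rm(C2)}, and the following conditions for all $z' \in X^\lambda$ sufficiently close to $z$:
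\begin{enumerate}
\item[(C3)] $\lambda$ represents $s$ at $z'$.
\item[(C4)] $0 \le p(Gz) - p(Gz') \le \dim Gz' - \dim Gz$.
\end{enumerate}
The heart has finite length if and only if both inequalities in {\rm(C4)} are strict whenever $Gz' \ne Gz$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:stag} and Lemma~\ref{lem:cochar}, we may assume (C1) and~(C2). Fix $z$ and $\lambda$, and put $x = [z]$ and $W = X^\lambda$. As $C$ runs over the orbits, the sets $C \cap W$ have finitely many irreducible components. The weights of $\lambda$ on the fibers of a vector bundle on $C$ are constant along each of them. A sufficiently small neighborhood $W^\circ$ of $z$ in $W$ meets exactly those components whose closures contain $z$.

Let $y$ be the point given by an orbit $C$ with $z \in \overline C$. Apply Lemma~\ref{lem:fixed} with $V = C$. It shows that $m_x(L)$ is the supremum of the weights of $\lambda$ on the fibers $L(z')$ with $z' \in C \cap W^\circ$. In particular, $(y,x)$ is level if and only if $C \ne Gz$ and $C$ meets $W^\circ$. Moreover, $m_x \le s$ on $\Lambda_y$ if and only if all these weights are at most $s(L)$, for every $L$. Since the dual bundle of $L$ has step $-s(L)$, this happens if and only if they all equal $s(L)$. So (C3) says that $s$ is a step function, and (C4) is the condition of Theorem~\ref{thm:field}. The last assertion follows from Theorem~\ref{thm:stag}(1).
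\end{proof}

\begin{rmk}
For toric varieties, (C3) is more restrictive than the condition on fans in the arXiv version of~\cite{t}. For example, on $\mathbb{A}^2$ it forbids taking the cocharacter $(1,0)$ at the origin and $(2,0)$ on the orbit $\{0\} \times \Gm$. That choice does not come from an $s$-structure: the line bundle of step $-2$ on this orbit has no extension whose fiber at the origin has steps $\le -2$.
\end{rmk}

\section{Examples}
\label{sect:examples}

\subsection{The zero grading}

If $s = 0$, every pair $(y,x)$ with $x \in \bar y \ssm \{y\}$ is level. Theorem~\ref{thm:stag} then says that the monotonicity and comonotonicity conditions of~\cite{bez:pc} are necessary as well as sufficient, for every $G$. Likewise, their strict versions are necessary and sufficient for finite length.

\subsection{$\C^\times$-equivariant sheaves on a cone}

Let $X$ be an affine variety with an action of $G = \C^\times$ contracting it to a point $o$, so that functions vanishing at $o$ have negative weights. The atoms at $o$ are the characters $V_n$. Put $s(V_n) = n$, and let $s = 0$ at all other points. Then $-s$ is ordered, by Lemma~\ref{lem:cochar}. No pair $(y,o)$ is level, because $s_o(\cI_o) < 0$. All other pairs are level, and they have $m_x = s = 0$. So $s$ is a step function, and $p$ gives a $t$-structure if and only if it satisfies Deligne's inequalities on $X \ssm \{o\}$. The value $p(o)$ is arbitrary. If $\dim X \ge 2$ and $p(o) < p(y)$ for some $y$, neither~\cite{a} nor~\cite{at:bs} applies.

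For $X = \C$ and $\omega_X = \cO_X$, we can list all atomic perversities. Normalize $P$ to be $0$ on the unique atom of the open orbit, and put $a_n = P(V_n)$. We have $\Ext^1(V_n,V_m) \ne 0$ exactly when $m = n-1$, so $P$ is ordered if and only if $(a_n)$ is nonincreasing. The torsion-free models of the generic atom are the sheaves $\cO_X \otimes V_N$, whose atoms at $o$ are the $V_n$ with $n \le N$. Also, $\bar P(V_n) = 1 - a_{1-n}$. Thus a nonincreasing sequence gives a $t$-structure if and only if some $a_n$ is $\ge 0$ and some $a_n$ is $\le 1$. The heart has finite length if and only if some $a_n$ is $\ge 1$ and some $a_n$ is $\le 0$. The example in~\cite[Section~11.2]{a} is $a_n = 1-n$.

\subsection{A variety with no recessed $s$-structure}

Let $G = SL_2(\C) \times \C^\times$ act on $X = \C^2 \times \C$. There are four orbits $C_{ab}$, where each index is $0$ or $1$ according to whether the corresponding component is zero or not. The stabilizer of a point of $C_{01}$ is $SL_2(\C)$, so all steps on that orbit are $0$ and no $s$-structure is recessed.

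Take the trivial cocharacter on $C_{11}$ and $C_{01}$, and the inclusion of $\C^\times$ on $C_{10}$ and $C_{00}$. Conditions (C1)--(C3) hold, and the level pairs are $(C_{11},C_{01})$ and $(C_{10},C_{00})$. By Theorem~\ref{thm:finite}, $p$ gives a $t$-structure if and only if the two differences
\[
p(C_{01}) - p(C_{11}) \qquad\text{and}\qquad p(C_{00}) - p(C_{10})
\]
lie in $\{0,1,2\}$. The heart has finite length if and only if both equal $1$.

\subsection{The Springer resolution}

Let $G$ be a connected complex algebraic group with simple Lie algebra. Let $B$ be a Borel subgroup, and let $\fn$ be the Lie algebra of its unipotent radical, spanned by the positive root spaces. Let $X = G \times^B \fn$. We consider only the action of $G$, without the additional scaling action of $\C^\times$.

\begin{prop}\label{prop:springer}
No atomic perversity on $X$ is both strictly monotone and strictly comonotone.
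\end{prop}
\begin{proof}
By~\eqref{eqn:cotest}, the $t$-structure of an atomic perversity does not depend on the dualizing complex, so by Theorem~\ref{thm:chain} we may take $\omega_X = \cO_X$. Let $o$ be the point given by the zero section. The atoms at $o$ are the characters $\mu$ of $B$. Let $\theta$ be the highest root, and let $y$ be the point with $\bar y = G \times^B \fn_\theta$. Then $\cod o = \cod y + 1$.

For each simple root $\alpha$, there is a nonsplit $B$-module with quotient $\mu$ and submodule $\mu + \alpha$. Twisting $\cO_{\bar y}/\cI_o^2\cO_{\bar y}$ by $\mu + \theta$ gives a nonsplit extension with quotient $\mu + \theta$ and subobject $\mu$. Since $\theta - \alpha$ is a sum of simple roots, any ordered function $P$ satisfies
\[
P(\mu) \le P(\mu+\alpha) \le P(\mu+\theta) \le P(\mu).
\]
Hence $P$ takes a constant value $c$ on the root lattice.

The center of $G$ acts trivially on $X$, so every sheaf decomposes according to central characters. The atoms at $o$ with trivial central character form the root lattice, and this set is preserved by $\dagger$. Both $\one_y$ and $\one_y^\dagger$ have trivial central character, so each of their models has an atom at $o$ in the root lattice. If $P$ is strict at $\one_y$, it follows that $P(\one_y) < c$. If $\bar P$ is strict at $\one_y^\dagger$, it follows that $\cod y - P(\one_y) < \cod o - c$, that is, $P(\one_y) > c-1$. These cannot both hold.
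\end{proof}

By Theorems~\ref{thm:class} and~\ref{thm:chain}, no bounded $t$-structure on $\cD$ defined by support and cosupport conditions has a finite-length heart. The exotic $t$-structure of~\cite{bez:ct} does have a finite-length heart, so it is not staggered for any $s$-structure and any function $p$. By Theorem~\ref{thm:rigid}, no other construction can give a finite-length heart on $X$ whose simple objects have the form described there. This is so already for $G = SL_2(\C)$, where $X = T^*\mathbb{P}^1$ has only two orbits.

\end{document}
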